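\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathcal G}
\newcommand{\X}{\mathcal X}
\newcommand{\Cc}{\mathscr C_c}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\FC}{\operatorname{FC}}

\title[Algebraic simplicity and C$^*$-simplicity]{Algebraic simplicity and C$^*$-simplicity for non-Hausdorff groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an algebraic criterion for the vanishing of the singular ideal of an arbitrary second countable \'etale groupoid. We then settle the question of whether simplicity of the complex Steinberg algebra implies simplicity of the reduced C$^*$-algebra. The answer is yes for all groupoids with amenable isotropy, yes for all countable self-similar groups over finite alphabets, and no in general. The main tool is a version of Dietzmann's lemma for invariant random subgroups. It yields, for every countable group, an algebraic characterization of the families of quasi-regular representations that weakly contain the regular representation.
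\end{abstract}

\maketitle

\section{Introduction}

Throughout, groups are countable and $\G$ is a second countable \'etale groupoid, not necessarily Hausdorff, with locally compact Hausdorff unit space. Let $\Cc(\G)$ be the span of the spaces $C_c(U)$, where $U$ runs over the open bisections. If $\G$ is ample, let $A_k(\G)$ be its Steinberg algebra over a field $k$. Elements of $C_r^*(\G)$ are functions on $\G$, and those vanishing on a dense set form the \emph{singular ideal} $J$.

For minimal and effective $\G$, Clark, Exel, Pardo, Sims and Starling \cite[Theorems 3.14 and 4.10]{CEPSS} proved the following.
\begin{itemize}
\item[(S1)] $C_r^*(\G)$ is simple if and only if $J=0$.
\item[(S2)] If $\G$ is ample, then $A_k(\G)$ is simple if and only if the support $\{f\ne0\}$ of every nonzero $f\in A_k(\G)$ has nonempty interior.
\end{itemize}
Their work leads to two problems.

\smallskip
\noindent\textbf{Problem 1.} Characterize $J=0$ in terms of the groupoid.

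\smallskip
\noindent\textbf{Problem 2.} Does $J\cap\Cc(\G)=0$ imply $J=0$? In particular, does simplicity of $A_\C(\G)$ imply simplicity of $C_r^*(\G)$?

\subsection*{Previous results}
Problem 2 is posed explicitly in \cite{H1} and is recorded as open in \cite{AS,GH}. Positive answers are known in the following cases:
\begin{itemize}
\item multispinal self-similar groups with amenable groupoid (Yoshida \cite{Y});
\item contracting self-similar groups (Gardella, Nekrashevych, Steinberg and Vdovina \cite{GNSV});
\item groupoids in which the closure of the unit space has finite fibres (Brix, Gonzales, Hume and Li \cite{BGHL});
\item groupoids whose isotropy groups are direct limits of virtually torsion-free solvable groups (Hume \cite{H1});
\item amenable groupoids with finite-by-nilpotent isotropy (Gonzales and Hume \cite{GH}).
\end{itemize}
Mart\'inez and Szak\'acs \cite{MS} used non-amenable groupoids to show that $J\cap\Cc(\G)$ need not be dense in $J$.

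Neshveyev and Schwartz \cite{NS} solved Problem 1 for torsion-free isotropy. Hume \cite{H1} attached to each unit $x$ a closed conjugation-invariant set $\X(x)$ of subgroups of the isotropy group $\G_x^x$; we recall it in Section~\ref{s:groupoid}. For amenable isotropy, he showed that $J=0$ if and only if, for all $x$, the quasi-regular representations associated with $\X(x)$ weakly contain the regular representation. For general $\G$ he gave an analytic condition involving a neighbourhood of $x$. His recent preprint \cite{H2} is discussed in Remark~\ref{r:H2}.

\subsection*{New results}
Let $\Sub(\Gamma)\subseteq\{0,1\}^\Gamma$ be the compact space of subgroups of $\Gamma$, with the conjugation action.

\begin{mainthm}\label{A}
Let $\Gamma$ be any countable group and let $\X\subseteq\Sub(\Gamma)$ be nonempty, closed and invariant. The following are equivalent.
\begin{enumerate}
\item[(i)] $\lambda_\Gamma$ is weakly contained in $\bigoplus_{H\in\X}\lambda_{\Gamma/H}$.
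\item[(ii)] For every finite $F\subseteq\Gamma$, the indicator functions of the finite sets of the form $g\langle H\cap F\rangle$, with $g\in\Gamma$ and $H\in\X$, span a dense subspace of $\ell^2\Gamma$.
\item[(iii)] There is a locally finite subgroup $L\le\Gamma$ such that $\C L$ acts faithfully on $\bigoplus_{H\in\X,\,H\le L}\C[L/H]$.
\end{enumerate}
\end{mainthm}

By Frobenius reciprocity, faithfulness in (iii) is a condition on finite groups. It says that each irreducible representation of each finite $K\le L$ has a nonzero $(H\cap K)$-fixed vector for some $H\in\X$ with $H\le L$. The next theorem therefore solves Problem 1.

\begin{mainthm}\label{B}
For every $\G$, we have $J=0$ if and only if $(\G_x^x,\X(x))$ satisfies the conditions of Theorem~\ref{A} for every unit $x$.
\end{mainthm}

The following two theorems answer Problem 2.

\begin{mainthm}\label{C}
Suppose that either
\begin{enumerate}
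\item[(a)] all isotropy groups of $\G$ are amenable (for example, $\G$ is amenable), or
\item[(b)] $\G=[G,X]$ is the groupoid of germs associated with a countable self-similar group $G$ over a finite alphabet $X$, $|X|\ge2$.
\end{enumerate}
If $J\neq0$, then $J\cap\Cc(\G)\ne0$, and also $J\cap A_\C(\G)\neq0$ when $\G$ is ample. Consequently, if $\G$ is ample, minimal and effective, then $C_r^*(\G)$ is simple if and only if $A_\C(\G)$ is simple.
\end{mainthm}

The groupoid $[G,X]$ is always ample, minimal and effective. Its Steinberg algebra is the Nekrashevych algebra $\C\langle G,X\rangle$, and its full C$^*$-algebra is Nekrashevych's universal algebra $\mathcal O_{G_{\max}}$; see \cite{N,SS,Y}. Hence \emph{$\mathcal O_{G_{\max}}$ is simple if and only if $\C\langle G,X\rangle$ is simple and $C^*([G,X])=C_r^*([G,X])$.} No contraction or finite-state hypothesis is needed.

\begin{mainthm}\label{D}
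There is a minimal, effective, second countable ample groupoid $\G$ with Cantor unit space such that $A_k(\G)$ is simple for every field $k$, but $C_r^*(\G)$ is not simple. It satisfies $J\ne0$ and $J\cap\Cc(\G)=0$.
\end{mainthm}

We do not decide whether $J\cap\Cc(\G)$ is dense in $J$ for all amenable $\G$, a question asked in \cite{GH}.

The hard implication in Theorem~\ref{A} is (ii)$\Rightarrow$(iii). We use von Neumann dimension to construct a random member of $\X$ which contains any given subgroup $K$ with probability at most $1/|K|$. The Furstenberg boundary turns it into an invariant random subgroup of a subgroup of $\Gamma$. We then apply the following result, in which $1/\infty=0$.

\begin{mainthm}\label{E}
Let $\mu$ be a conjugation-invariant Borel probability measure on $\Sub(\Gamma)$ such that
\begin{equation}\label{thin}
\mu\{H:K\le H\}\le 1/|K|\qquad\text{for every finitely generated }K\le\Gamma .
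\end{equation}
Then there is a locally finite normal subgroup $L$ of $\Gamma$ such that $H\le L$ for $\mu$-almost every $H$.
\end{mainthm}

\begin{rem}\label{r:H2}
For amenable $\Gamma$, \cite[Corollary B]{H2} (version dated December 3, 2026) states a criterion for (i) in terms of cosets of the \emph{finite} members of $\X$. That paper applies its criterion to Problem 1 for amenable isotropy. As stated, however, the condition is not necessary. Take $\Gamma=\bigoplus_{\mathbb N}\mathbb Z/2$ and $\X=\{\ker\chi:\chi\in\widehat\Gamma\}$. This set is closed, being a continuous image of $\widehat\Gamma$, and it has no finite member. Yet (i) holds, because each character $\chi$ occurs in $\lambda_{\Gamma/\ker\chi}$. So infinite locally finite members of $\X$ cannot be ignored. We use no results from \cite{H2}.
\end{rem}

\section{Proof of Theorem~\ref{E}}

For $A\subseteq\Gamma$ put $\Omega_A=\{H\in\Sub(\Gamma):A\subseteq H\}$, and write $\Omega_g$ for $\Omega_{\{g\}}$. For a group $M$, let $\FC(M)$ be the characteristic subgroup of elements with finite conjugacy class. If $\FC(M)=M$, then $M$ is an \emph{FC-group}. A finitely generated FC-group has centre of finite index. We also use four standard facts.
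\begin{itemize}
\item \emph{Dietzmann's lemma:} a finite conjugation-invariant set of torsion elements generates a finite group.
\item \emph{Selberg's lemma:} finitely generated subgroups of $GL_n(\C)$ are virtually torsion-free.
\item Every infinite finitely generated group has a \emph{just infinite} quotient, that is, an infinite quotient in which all nontrivial normal subgroups have finite index.
\item \emph{Weak mixing} \cite[Chapter 2]{KL}: if a unitary representation $\sigma$ has no nonzero finite-dimensional subrepresentation, then for any vectors $\xi_1,\dots,\xi_n$ and $\varepsilon>0$ there is $\gamma$ with $|\langle\sigma(\gamma)\xi_i,\xi_j\rangle|<\varepsilon$ for all $i,j$.
\end{itemize}

The next lemma belongs to Wilson's theory of just infinite groups \cite{W}. We include a proof.

\begin{lem}\label{ji}
Let $Q$ be finitely generated, just infinite and not virtually abelian. If the normalizer of $M\le Q$ has finite index, then $\FC(M)=1$ and $M$ is finitely generated.
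\end{lem}

\begin{proof}
A nontrivial normal FC-subgroup of $Q$ would have finite index, so it would be finitely generated and virtually abelian. Hence there is none. In particular $\FC(Q)=1$. Choose a finite-index normal subgroup $Q_1$ of $Q$ that normalizes $M$.

Suppose $W=\FC(M)\cap Q_1$ is nontrivial. It has finitely many $Q$-conjugates, all normal in $Q_1$. Let $B$ be minimal among the nontrivial intersections of such conjugates. Distinct conjugates of $B$ intersect trivially, so they commute. They therefore generate a nontrivial normal FC-subgroup of $Q$, which is impossible. Thus $\FC(M)$ is finite. It is normalized by $Q_1$, so it lies in $\FC(Q)=1$.

Put $M_1=M\cap Q_1$ and let $C$ be its centralizer in $Q_1$. By what we just proved, $M_1$ has trivial centre, so $P=M_1C$ is the direct product $M_1\times C$. A normal subgroup of $Q_1$ meeting $M_1$ trivially lies in $C$. Hence $P$, and likewise each $Q$-conjugate of $P$, meets every nontrivial normal subgroup of $Q_1$ nontrivially. The intersection of the finitely many conjugates of $P$ is therefore nontrivial. So $P$ has finite index and is finitely generated. Then $M_1\cong P/C$ is finitely generated, and so is $M$.
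\end{proof}

\begin{proof}[Proof of Theorem~\ref{E}]
Call $g$ \emph{essential} if $\mu(\Omega_g)>0$. By countability and \eqref{thin}, almost every $H$ is locally finite and consists of essential elements. The essential elements generate a normal subgroup $L$, and we must show that it is locally finite.

Suppose that finitely many essential elements generate an infinite group $\Lambda$. Pushing $\mu$ forward by $H\mapsto H\cap\Lambda$, we may assume that $\Gamma=\Lambda$.

\smallskip
\emph{Step 1: every virtually torsion-free quotient of $\Gamma$ is finite.}
The image of almost every $H$ in such a quotient is a torsion group, hence finite. Its law is an invariant probability measure on the countable set of finite subgroups, so each atom has finitely many conjugates. The image of an essential element lies in an atom, and so it has finite order and finitely many conjugates. Dietzmann's lemma now applies.

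By Selberg's lemma, it follows that every finite-dimensional unitary representation of $\Gamma$ has finite image. Fix a just infinite quotient $\Gamma\to Q$, $g\mapsto\bar g$. By Step 1 it is not virtually abelian, so Lemma~\ref{ji} applies to it. Fix an essential $a$ with $\bar a\ne1$. The conjugacy class $\mathcal C$ of $\bar a$ is infinite.

\smallskip
\emph{Step 2: a mixing sequence.}
Choose finite-index normal subgroups $\Gamma_1\ge\Gamma_2\ge\cdots$ such that every finite-index subgroup of $\Gamma$ contains one of them. Let $\sigma$ be the representation of $\Gamma$ on $L^2(\mu)\oplus\ell^2\mathcal C$ given by conjugation, so that $\sigma(\gamma)1_{\Omega_g}=1_{\Omega_{\gamma g\gamma^{-1}}}$. Let $E$ be the projection onto the closure of the space of vectors fixed by some $\Gamma_j$. It commutes with $\sigma$ and vanishes on $\ell^2\mathcal C$.

No $\Gamma_j$ preserves a nonzero finite-dimensional subspace of $\ker E$. Indeed, the $\Gamma$-span of such a subspace would be finite-dimensional, hence fixed pointwise by some $\Gamma_k$. By weak mixing and separability we can choose $\gamma_j\in\Gamma_j$ with $\sigma(\gamma_j)\to0$ weakly on $\ker E$. On the range of $E$ we have $\sigma(\gamma_j)\to1$ strongly. Thus
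\begin{equation}\label{wot}
\sigma(\gamma_j)\to E\quad\text{in the weak operator topology.}
\end{equation}

Put $b_j=\gamma_ja\gamma_j^{-1}$. Then $1_{\Omega_{b_j}}\to f:=E1_{\Omega_a}$ weakly, and the sequence $(\bar b_j)$ takes each value only finitely often. Since $f\geq 0$ and $\int f\,d\mu=\mu(\Omega_a)>0$, there is $\delta>0$ such that $Y=\{f\ge2\delta\}$ has positive measure.

Pass to a subsequence so that, for each $q\in Q$, the sequence $\bar b_j^{-1}q\bar b_j$ either is eventually constant or eventually leaves every finite set. The elements $q$ of the first kind form a subgroup $\Delta\le Q$.

\smallskip
\emph{Step 3: $[\bar H:\bar H\cap\Delta]\le1/\delta$ for almost every $H\in Y$.}
By countability, it suffices to prove that $n:=[\bar K:\bar K\cap\Delta]\le1/\delta$ for every finitely generated $K$ with $\mu(Y\cap\Omega_K)>0$. Such a $K$ is finite. We construct finite groups $K=K_0\le K_1\le\cdots$ with
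\[
\mu(Y\cap\Omega_{K_{i+1}})\ge\delta\,\mu(Y\cap\Omega_{K_i}),\qquad |\bar K_{i+1}|\ge n|\bar K_i| .
\]
Take $K_{i+1}=\langle K_i,b_j\rangle$ with $j$ large. The first inequality holds because
\[
\mu(Y\cap\Omega_{K_i}\cap\Omega_{b_j})\longrightarrow\int_{Y\cap\Omega_{K_i}}f\,d\mu\ \ge\ 2\delta\,\mu(Y\cap\Omega_{K_i})>0.
\]
In particular $K_{i+1}$ is finite. For large $j$ we also have $\bar b_j^{-1}q\bar b_j\notin\bar K_i$ for all $q\in\bar K\setminus\Delta$. So the cosets $q\bar b_j\bar K_i$ are distinct as $q$ runs over representatives of $\bar K/(\bar K\cap\Delta)$. This gives the second inequality. By \eqref{thin},
\[
\delta^i\mu(Y\cap\Omega_K)\le\mu(\Omega_{K_i})\le 1/|\bar K_i|\le n^{-i}\qquad\text{for all }i.
\]
Hence $n\le1/\delta$.

\smallskip
\emph{Step 4: the contradiction.}
By Step 3, there is a finite set $O\subseteq Q/\Delta$ for which
\[
Z=\{H\in Y:\text{the $\bar H$-orbit of the point $\Delta$ equals }O\}
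\]
has positive measure. Let $S\le Q$ be the setwise stabilizer of $O$. Then $[S:S\cap\Delta]<\infty$, and $\bar g\in S$ whenever $\Omega_g$ meets $Z$.

We have $\langle f,1_Z\rangle>0$, and $f$ lies in the range of $E$. So there is $m$ with $\langle\sigma(\eta)f,1_Z\rangle>0$ for all $\eta\in\Gamma_m$. Let $M\le Q$ be generated by the images of the elements $g=\eta a\eta^{-1}$, $\eta\in\Gamma_m$. For each such $g$, \eqref{wot} gives
\[
\mu(\Omega_{\gamma_jg\gamma_j^{-1}}\cap Z)\longrightarrow\langle\sigma(\eta)f,1_Z\rangle>0 ,
\]
so $\bar\gamma_j\bar g\bar\gamma_j^{-1}\in S$ for large $j$. The group $M$ is normalized by $\bar\Gamma_m$, so by Lemma~\ref{ji} it is generated by finitely many of these $\bar g$. Hence, for large $j$,
\[
M=\bar\gamma_jM\bar\gamma_j^{-1}\le S .
\]

It follows that $M\cap\Delta$ has finite index in $M$ and is finitely generated. By the definition of $\Delta$, for all large $j,k$ the element $\bar b_j\bar b_k^{-1}\in M$ centralizes $M\cap\Delta$. It therefore lies in $\FC(M)=1$. So $(\bar b_j)$ is eventually constant, contradicting Step 2.
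\end{proof}

\section{Proof of Theorem~\ref{A}}\label{s:A}

For a closed left-invariant subspace $V\subseteq\ell^2\Gamma$ with orthogonal projection $P_V$, let $\dim V=\langle P_V\delta_e,\delta_e\rangle$ be its von Neumann dimension. It is unchanged by right translation of $V$, equals $0$ only for $V=0$, and equals $1$ only for $V=\ell^2\Gamma$. Writing $\vee$ for closed linear span, we have
\begin{equation}\label{mod}
\dim(V\vee W)+\dim(V\cap W)=\dim V+\dim W .
\end{equation}
For $A\subseteq\Gamma$ put
\[
V_A=\{\xi\in\ell^2\Gamma:\xi(ga)=\xi(g)\text{ for all }g\in\Gamma,\ a\in A\},\qquad
W_F(\X)=\bigvee_{H\in\X}V_{H\cap F}.
\]
Then $\dim V_A=1/|\langle A\rangle|$. Condition (ii) says that $W_F(\X)=\ell^2\Gamma$ for all finite $F$.

\subsection*{(iii)$\Rightarrow$(i)}
The representation $\bigoplus_{H\in\X,\,H\le L}\lambda_{L/H}$ is injective, hence isometric, on the C$^*$-algebra $\C K$ for each finite $K\le L$. It is therefore faithful on $C^*(L)$ and weakly contains $\lambda_L$. Induction from $L$ to $\Gamma$ preserves weak containment, which gives (i).

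\subsection*{(i)$\Rightarrow$(ii)}
Let $\pi$ be the permutation representation on $\Sigma=\bigsqcup_{H\in\X}\Gamma/H$, and let $\rho\cong\lambda_\Gamma$ be the right regular representation. By (i) and Arveson's extension theorem, there is a unital completely positive map $\Phi:B(\ell^2\Sigma)\to B(\ell^2\Gamma)$ with $\Phi(\pi(g))=\rho(g)$. Each $\pi(g)$ lies in its multiplicative domain.

For $A\subseteq F$, let $e_A$ be the diagonal projection onto the points whose stabilizer meets $F$ exactly in $A$. For $g\in A$ we have $\pi(g)e_A=e_A$, so $\rho(g)\Phi(e_A)=\Phi(e_A)$. Thus $\Phi(e_A)$ has range in $V_A$. Also $\sum_A\Phi(e_A)=1$, and $e_A=0$ unless $A=H\cap F$ for some $H\in\X$. This proves (ii).

\subsection*{(ii)$\Rightarrow$(iii)}
Let $\mathcal M$ be the set of $\mu\in\Prob(\X)$ such that
\begin{equation}\label{core}
\mu(\Omega_{A_1}\cup\dots\cup\Omega_{A_m})\le\dim(V_{A_1}\vee\dots\vee V_{A_m})
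\end{equation}
for all $m$ and all finite $A_1,\dots,A_m\subseteq\Gamma$. This set is convex and $\Gamma$-invariant. It is weak$^*$ compact because the sets $\Omega_{A_i}$ are clopen. Its members satisfy \eqref{thin}.

\smallskip
\emph{The set $\mathcal M$ is nonempty.}
We use Edmonds' greedy construction for submodular functions. Given a finite set $F$, choose $H_1,\dots,H_r\in\X$ realizing all the intersections $H\cap F$. Put $V_i=V_{H_i\cap F}$ and
\[
t_i=\dim\bigvee_{j\le i}V_j-\dim\bigvee_{j<i}V_j=\dim V_i-\dim\Big(V_i\cap\bigvee_{j<i}V_j\Big).
\]
By (ii), $\mu_F=\sum t_i\delta_{H_i}$ is a probability measure. If $i\in S\subseteq\{1,\dots,r\}$, then the second expression for $t_i$ and \eqref{mod} give
\[
t_i\le\dim\bigvee_{j\in S,\,j\le i}V_j-\dim\bigvee_{j\in S,\,j<i}V_j .
\]
Summing, we get $\sum_{i\in S}t_i\le\dim\bigvee_{i\in S}V_i$.

Let $A_1,\dots,A_m\subseteq F$, and let $S$ consist of those $i$ for which $H_i$ contains some $A_l$. In that case $V_i\subseteq V_{A_l}$, so $\mu_F$ satisfies \eqref{core} for these sets. Any limit point of the $\mu_F$, as $F$ increases to $\Gamma$, therefore lies in $\mathcal M$.

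\smallskip
\emph{Some $\mu\in\mathcal M$ is an invariant random subgroup of a subgroup of $\Gamma$.}
This step is modelled on arguments in \cite{BDL,BKKO}. The Furstenberg boundary $B$ of $\Gamma$ is a compact $\Gamma$-space with the following two properties \cite{F,BKKO}. It maps continuously and equivariantly to every nonempty compact convex $\Gamma$-space. The only continuous equivariant map $B\to\Prob(B)$ is $z\mapsto\delta_z$.

Consider the compact $\Gamma$-space
\[
T=\{(H,\nu)\in\X\times\Prob(B):h\nu=\nu\text{ for all }h\in H\}.
\]
Its image in $\X$ contains all locally finite members, since these are amenable. The image thus has full measure for every $\mu\in\mathcal M$, and so each such $\mu$ lifts to $T$. Hence the Radon probability measures on $T$ with first marginal in $\mathcal M$ form a nonempty compact convex $\Gamma$-space.

Let $z\mapsto m_z$ be a continuous equivariant map from $B$ to this space. The map $z\mapsto\int\nu\,dm_z(H,\nu)$ is continuous and equivariant, so $\int\nu\,dm_z=\delta_z$. Testing against nonnegative continuous functions that vanish at $z$ shows that $\nu=\delta_z$ throughout the support of $m_z$.

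Fix $z$, and let $\mu\in\mathcal M$ be the first marginal of $m_z$. It is invariant under the stabilizer $\Gamma_z$ and, by the definition of $T$, is concentrated on $\Sub(\Gamma_z)$.

\smallskip
\emph{Conclusion.}
Theorem~\ref{E}, applied to $\Gamma_z$, gives a locally finite $L$ such that $\mathcal Y=\{H\in\X:H\le L\}$ has measure one. Let $K\le L$ be finite. The finitely many sets $\Omega_{H\cap K}$, $H\in\mathcal Y$, cover $\mathcal Y$. So \eqref{core} gives $\bigvee_{H\in\mathcal Y}V_{H\cap K}=\ell^2\Gamma$.

If $c\in\C K$ annihilates $\C[L/H]$, then its coefficients sum to zero on every left coset of $H\cap K$, that is, $c\perp V_{H\cap K}$. If this holds for all $H\in\mathcal Y$, then $c=0$. Since $\C L$ is the union of the algebras $\C K$, (iii) follows. \qed

\section{Proof of Theorem~\ref{B}}\label{s:groupoid}

Let $D=\G^{(0)}\setminus s\big(\overline{\G^{(0)}}\setminus\G^{(0)}\big)$ be the set of \emph{Hausdorff units}. It is invariant and contains every unit with trivial isotropy. By \cite[Lemma 7.15 and Proposition 7.18]{KM}, it is dense, and
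\[
J=\ker\pi,\qquad\text{where }\pi=\bigoplus_{y\in D}\lambda_y
\]
and $\lambda_y$ is the regular representation on $\ell^2(\G_y)$.

Fix a unit $x$ and put $\Gamma=\G_x^x$. For $g\in\Gamma$ choose an open bisection $U_g\ni g$, and write $g_y$ for its element with source $y$. For a unit $y$ put $A(y)=\{g\in\Gamma:y\in U_g\}$. For given $g,h\in\Gamma$ and all $y$ near $x$,
\begin{equation}\label{local}
(gh)_y=g_{r(h_y)}h_y,\qquad\qquad g_y=h_y\iff g^{-1}h\in A(y).
\end{equation}

Hume's set $\X(x)$ consists of the limits in $\{0,1\}^\Gamma$ of the sequences $A(y_n)$ with $y_n\in D$ and $y_n\to x$. It is a nonempty closed invariant subset of $\Sub(\Gamma)$ and does not depend on the $U_g$ \cite{H1}. Compactness of $\{0,1\}^\Gamma$ gives the following.
\begin{itemize}
\item[$(*)$] If $F\subseteq\Gamma$ is finite, then every $y\in D$ sufficiently near $x$ satisfies $A(y)\cap F=H\cap F$ for some $H\in\X(x)$.
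\end{itemize}
For $y\in D\cap s(U_g)$, the indicator of $U_g\cap\G^{(0)}$ is constant near $y$. Hence the $y_n$ in the definition of $\X(x)$ may be taken from any prescribed dense subset of $D$.

\subsection*{If (i) holds at every unit, then $J=0$}
Let $f\in\Cc(\G)$ and $H=\lim A(y_n)\in\X(x)$. For $g,h\in\Gamma$ put $\gamma_n=g_{y_n}h_{y_n}^{-1}$. We claim that
\begin{equation}\label{coef}
f(\gamma_n)\longrightarrow\sum_{k\in gHh^{-1}}f(k).
\end{equation}
We may assume that $f\in C_c(U)$ for an open bisection $U$. The source and range of $\gamma_n$ tend to $x$. If $U\cap\Gamma=\emptyset$, then $\gamma_n$ eventually leaves the compact support of $f$ in $U$. If $U\cap\Gamma=\{k\}$, then by \eqref{local}, for large $n$,
\[
\gamma_n\in U\iff (kh)_{y_n}=g_{y_n}\iff g^{-1}kh\in H,
\]
and in that case $\gamma_n\to k$ in $U$. This proves \eqref{coef}.

The left side of \eqref{coef} is $\langle\lambda_{y_n}(f)\delta_{h_{y_n}},\delta_{g_{y_n}}\rangle$, and the right side is $\langle\lambda_{\Gamma/H}(f|_\Gamma)\delta_{hH},\delta_{gH}\rangle$. If $gH\ne hH$, then $g_{y_n}\ne h_{y_n}$ for large $n$. Therefore $\|\lambda_{\Gamma/H}(f|_\Gamma)\|\le\|\pi(f)\|$. By (i),
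\[
|f(x)|\le\|\lambda_\Gamma(f|_\Gamma)\|\le\|\pi(f)\|.
\]
By continuity, $|a(x)|\le\|\pi(a)\|$ for all $a\in C_r^*(\G)$. If $a\in J$, then $\sum_{\gamma\in\G_x}|a(\gamma)|^2=(a^*a)(x)=0$ for every $x$, so $a=0$.

\subsection*{If $J=0$, then (ii) holds at every unit}
Now $\pi$ is faithful. By Arveson's theorem there is a completely positive contraction $\Phi:B(\ell^2(s^{-1}D))\to B(\ell^2\G_x)$ with $\Phi\circ\pi=\lambda_x$. The image of $\pi$ lies in its multiplicative domain.

Fix a finite $F\subseteq\Gamma$. For $g\in F$ choose $u_g\in C_c(U_g)$ equal to $1$ near $g$. Choose an open neighbourhood $N$ of $x$ on which $(*)$ holds and such that $u_g(g_y)=1$ for $y\in N$ and $g\in F$. For $A\subseteq F$, let $e_A$ be the diagonal projection onto those $\gamma\in s^{-1}D$ with $r(\gamma)\in N$ and $A(r(\gamma))\cap F=A$. Then $\pi(u_g)e_A=e_A$ for $g\in A$. By $(*)$, $e_A=0$ unless $A=H\cap F$ for some $H\in\X(x)$.

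Let $P:\ell^2\G_x\to\ell^2\Gamma$ be restriction. Since $P\lambda_x(u_g)=\lambda_\Gamma(g)P$, the range of $P\Phi(e_A)$ is fixed pointwise by $\lambda_\Gamma(A)$. Take $\varphi\in C_c(N)$ with $\varphi(x)=1$. Then $P\lambda_x(\varphi)=P$ and $\pi(\varphi)\sum_A e_A=\pi(\varphi)$, so
\[
\sum_AP\Phi(e_A)=P\Phi\Big(\pi(\varphi)\sum_Ae_A\Big)=P .
\]
Thus the fixed spaces of the sets $\lambda_\Gamma(H\cap F)$, $H\in\X(x)$, span $\ell^2\Gamma$. Inversion on $\Gamma$ carries these spaces to the $V_{H\cap F}$, which proves (ii). \qed

\section{Proof of Theorem~\ref{C}}

For $\X\subseteq\Sub(\Gamma)$ put
\[
I(\X)=\Big\{c\in\C\Gamma:\sum_{h\in H}c(gh)=0\text{ for all }g\in\Gamma,\ H\in\X\Big\}.
\]
This is a left ideal. It is also invariant under right multiplication by each $g$ with $g\X g^{-1}=\X$. The next lemma is due to Hume \cite[Theorem F]{H1}; see also \cite{BGHL}.

\begin{lem}\label{lift}
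If $I(\X(x))\neq0$ for some unit $x$, then $J\cap\Cc(\G)\ne0$. If $\G$ is ample, then also $J\cap A_\C(\G)\ne0$.
\end{lem}

\begin{proof}
Take $0\ne c\in I(\X(x))$ with support $S$. Let $N\subseteq\bigcap_{g\in S}s(U_g)$ be an open neighbourhood of $x$ on which \eqref{local} holds for $g,h\in S$ and $(*)$ holds for $F=S^{-1}S$. Choose $\varphi\in C_c(N)$ with $\varphi(x)=1$, taking an indicator function in the ample case. Put
\[
f=\sum_{g\in S}c(g)\,(\varphi\circ s)1_{U_g}.
\]
Then $f|_\Gamma=c\ne0$. For $y\in N\cap D$ and $g\in S$, we have $f(g_y)=\varphi(y)\sum_{h\in H}c(gh)=0$ for some $H\in\X(x)$. So $f$ vanishes on $s^{-1}D$, and $f\in J$.
\end{proof}

In view of this lemma and Theorem~\ref{B}, it remains to show that $I(\X(x))=0$ implies (ii) in cases (a) and (b). The last assertion of Theorem~\ref{C} then follows from (S1) and (S2).

\subsection{Amenable isotropy}

\begin{prop}
If $\Gamma$ is amenable and $I(\X)=0$, then $W_F(\X)=\ell^2\Gamma$ for every finite $F$.
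\end{prop}

\begin{proof}
Let $K_1,\dots,K_r$ be the groups $\langle H\cap F\rangle$, $H\in\X$, and put $W=W_F(\X)$. Fix $n$. Choose a finite set $S$ containing every finite $K_i$ and at least $n$ elements of every infinite $K_i$.

Let $T\subseteq\Gamma$ be finite. Since $I(\{K_1,\dots,K_r\})\subseteq I(\X)=0$, the restrictions to $T$ of the functions $1_{gK_i}$, $g\in T$, span $\C^T$. When $K_i$ is finite, these functions lie in $W\cap\C^{TS}$. The linear dimension of that space is at most $\operatorname{Tr}(1_{TS}P_W1_{TS})=|TS|\dim W$. When $K_i$ is infinite, each such coset contains $n$ points of $TS$, so there are at most $|TS|/n$ of them. Hence
\[
|T|\le|TS|\,(\dim W+r/n).
\]
Let $T$ run through a right F{\o}lner sequence, and then let $n\to\infty$. We get $\dim W=1$.
\end{proof}

This proves case (a).

\subsection{Self-similar groups}
Here the isotropy groups need not be amenable. We replace the F{\o}lner count by an induction based on the next lemma. Bars denote $\ell^2$-closures.

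\begin{lem}\label{bimod}
Let $\Gamma_0$ be a finite-index normal subgroup of any group $\Gamma$, and put $R=\C\Gamma_0$. If $B_1,B_2\subseteq\C\Gamma$ are $R$-sub-bimodules, then $\overline{B_1\cap B_2}=\overline{B_1}\cap\overline{B_2}$. Equivalently, $(B_1\cap B_2)^\perp=B_1^\perp\vee B_2^\perp$.
\end{lem}

\begin{proof}
Let $\mathcal N$ be the group von Neumann algebra of $\Gamma_0$, viewed inside $\ell^2\Gamma_0$.

\smallskip
\emph{Claim 1. If $z\in\mathcal N$ is central, $a\in R$ and $za=0$, then $z$ is an $\ell^2$-limit of elements $y\in R$ with $ya=0$.}

The function $z$ is constant on conjugacy classes. So it is supported on $\Delta=\FC(\Gamma_0)$, which is locally virtually abelian and hence amenable. Write $a=\sum a_ig_i$ with $a_i\in\C\Delta$ and the $g_i$ in distinct cosets of $\Delta$. Then $z$ belongs to
\[
W=\{\xi\in\ell^2\Delta:\xi a_i=0\text{ for all }i\}.
\]
Let $W'$ be the orthogonal complement of $W\cap\C\Delta$ in $W$. We show that $W'=0$ by a standard F{\o}lner argument (compare \cite{E}).

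Let $S$ be the union of the supports of the $a_i$, and let $T\subseteq\Delta$ be finite. If $\xi\in W'$ vanishes on $TSS^{-1}\setminus T$, then its truncation $1_T\xi$ lies in $W\cap\C\Delta$. The truncation is then orthogonal to $\xi$, and so it is zero. Thus $1_TW'$ has linear dimension at most $|TSS^{-1}\setminus T|$, and
\[
|T|\dim W'=\operatorname{Tr}(1_TP_{W'}1_T)\le|TSS^{-1}\setminus T| .
\]
Amenability gives $W'=0$, which proves the claim.

\smallskip
The bimodule $\C\Gamma\oplus\C\Gamma$ is a finite direct sum of bimodules $Rt$ with $t\in\Gamma$. Let $\phi$ be the projection onto one summand $Rt$, extended to the $\ell^2$-completion.

\smallskip
\emph{Claim 2. If $B\subseteq\C\Gamma\oplus\C\Gamma$ is a sub-bimodule and $B'=B\cap\ker\phi$, then $\overline{B'}=\overline B\cap\ker\phi$.}

Write $\phi(B)=\mathfrak a t$, where $\mathfrak a$ is a two-sided ideal of $R$. The ultraweak closure of $\mathfrak a$ is $(1-z)\mathcal N$ for a central projection $z$. Let $\xi\in\overline B\cap\ker\phi$, and let $b\in B$ with $\phi(b)=at$. For every $b'\in B$ we have $t^{-1}\phi(b')\in R$ and
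\[
ab'-b\,\big(t^{-1}\phi(b')\big)\in B'.
\]
Letting $b'\to\xi$ gives $a\xi\in\overline{B'}$. This holds for all $a\in\mathfrak a$, so $(1-z)\xi\in\overline{B'}$.

On the other hand $za=0$, so Claim 1 gives $y_n\in R$ with $y_n\to z$ in $\ell^2$ and $y_nb\in B'$. Hence $zb\in\overline{B'}$ for every $b\in B$, and therefore $z\xi\in\overline{B'}$. So $\xi\in\overline{B'}$, which proves the claim.

\smallskip
Finally, start with $B=\{(b_1,b_1-b_2):b_i\in B_i\}$, whose closure is $\{(\xi_1,\xi_1-\xi_2):\xi_i\in\overline{B_i}\}$. Applying Claim 2 successively to the summands of the second copy of $\C\Gamma$ gives the lemma.
\end{proof}

Call $H\le\Gamma$ \emph{$d$-arboreal} if, for every finitely generated $\Lambda\le\Gamma$ not contained in $H$, the group $H\cap\Lambda$ lies in a proper subgroup of $\Lambda$ of index at most $d$. In that case $H\cap M$ is $d$-arboreal in $M$ for every $M\le\Gamma$.

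\begin{prop}\label{tree}
If $\X$ is an invariant set of $d$-arboreal subgroups of $\Gamma$, then $I(\X)^\perp\subseteq W_F(\X)$ for every finite $F\subseteq\Gamma$.
\end{prop}

\begin{proof}
We first make an observation that does not need invariance. Suppose that $F\subseteq M\le\Gamma$ and that the inclusion holds in $\ell^2M$ for $\X'=\{H\cap M:H\in\X\}$. Then it holds in $\ell^2\Gamma$ for $\X$. Indeed, $\ell^2\Gamma$ is the orthogonal sum of the left translates of $\ell^2M$. The ideal $I(\X)$ contains all translates of $I(\X')\subseteq\C M$, and $W_F(\X)$ contains all translates of $W_F(\X')\subseteq\ell^2M$.

We now induct on $|F|$, for all $\Gamma$ and $\X$ simultaneously. By the observation we may assume that $\Gamma=\langle F\rangle$. Let $M_1,\dots,M_r$ be its proper subgroups of index at most $d$. There are finitely many, and none if $F=\emptyset$. Put
\[
\X_0=\X\cap\{\Gamma\},\qquad\X_i=\{H\in\X:H\le M_i\}\quad(1\le i\le r).
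\]
By hypothesis these sets cover $\X$.

The definitions give $I(\X_0)^\perp=W_F(\X_0)$. For $i\ge1$, the set $\X_i$ is $M_i$-invariant and $F\cap M_i$ is a proper subset of $F$. The induction hypothesis for $M_i$ and the observation give
\[
I(\X_i)^\perp\subseteq W_{F\cap M_i}(\X_i)=W_F(\X_i).
\]
Let $\Gamma_0=\Gamma\cap M_1\cap\dots\cap M_r$, a finite-index normal subgroup. Each $I(\X_i)$ is a $\C\Gamma_0$-bimodule. By Lemma~\ref{bimod},
\[
I(\X)^\perp=\Big(\bigcap_iI(\X_i)\Big)^\perp=\bigvee_iI(\X_i)^\perp\subseteq W_F(\X).\qedhere
\]
\end{proof}

Recall that $[G,X]$ consists of the germs of the partial homeomorphisms $vw\mapsto u\,g(w)$ of $X^\omega$, where $u,v\in X^*$ and $g\in G$.

\begin{lem}\label{ss}
If $\G=[G,X]$, then every $H\in\X(x)$ is $|X|$-arboreal in $\G_x^x$.
\end{lem}

\begin{proof}
The units with trivial isotropy are dense, by Baire's theorem applied to the boundaries of the fixed-point sets of the countably many maps above. So we can write $H=\lim A(y_n)$, where $y_n\to x$ and each $y_n$ has trivial isotropy.

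The number $|u|-|v|$ depends only on the germ, since it is the change in length of small cylinders. It defines a continuous homomorphism $\deg:\G\to\mathbb Z$. Elements of $H$ are limits of units, so $\deg$ vanishes on $H$.

Let $\Lambda\le\G_x^x$ be finitely generated and not contained in $H$. If $\deg(\Lambda)\ne0$, then $H\cap\Lambda$ lies in a subgroup of index two. Otherwise there is a prefix $v$ of $x$ such that the generators of $\Lambda$ are germs of automorphisms of the rooted tree $vX^*$ that fix $x$ and whose germs lie in $\G$. These automorphisms generate a finitely generated group $\tilde\Lambda$, and taking germs at $x$ gives a surjection $q:\tilde\Lambda\to\Lambda$.

Let $g\in\tilde\Lambda$. Since $y_n$ has trivial isotropy, $g$ fixes $y_n$ exactly when its germ there is a unit. So for large $n$, depending on $g$, we have $gy_n=y_n$ if and only if $q(g)\in H$. In particular $\tilde\Lambda$ does not fix $y_n$ for large $n$.

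Let $M_n\le\tilde\Lambda$ be the stabilizer of the first vertex of $vX^*$ on the ray $y_n$ that is not fixed by $\tilde\Lambda$. The parent of this vertex is fixed, so $2\le[\tilde\Lambda:M_n]\le|X|$. There are only finitely many such subgroups, so some $M$ equals $M_n$ for infinitely many $n$. Then $M\supseteq q^{-1}(H\cap\Lambda)\supseteq\ker q$, and $q(M)$ is the required subgroup.
\end{proof}

By Proposition~\ref{tree} and Lemma~\ref{ss}, $I(\X(x))=0$ implies (ii) in case (b). This completes the proof of Theorem~\ref{C}. \qed

\section{Proof of Theorem~\ref{D}}

Let $\Gamma=\langle a,b,c\mid a^2,b^2,c^2\rangle$. A reduced word $w=s_\ell\cdots s_1$ defines a \emph{path action} of $\Gamma$ on $\{0,\dots,\ell\}$: the generator $s$ exchanges $i-1$ and $i$ whenever $s_i=s$, and fixes the other points. These actions have two properties.
\begin{itemize}
\item[(P1)] The only element of length at most $\ell$ that sends $0$ to $\ell$ is $w$.
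\item[(P2)] The element $h=1+a+b+c$ acts as a positive operator.
\end{itemize}
Property (P1) holds because each letter moves a point by at most one step. Property (P2) holds because
\[
\langle h\xi,\xi\rangle=4\|\xi\|^2-\sum_{i=1}^\ell|\xi_i-\xi_{i-1}|^2\ge0 .
\]

\subsection*{The groupoid}
List the reduced words as $w_1,w_2,\dots$, each occurring infinitely often. Let $Y=\{0,1\}^{\mathbb N}$ and $x=111\cdots$. For each $n$, choose distinct binary words $u_{n,0},\dots,u_{n,|w_n|}$ of equal length, all beginning with $1^n0$. Let $\Gamma$ act on $Y$ by
\[
g(u_{n,i}\,y)=u_{n,g\cdot i}\,y ,
\]
using the path action of $w_n$, and fixing all remaining points. Each cylinder $1^NY$ is preserved, so this is an action by homeomorphisms.

Let $\G$ be the groupoid of germs generated by $\Gamma$ and the prefix replacements $uy\mapsto vy$ with $|u|=|v|$. It is second countable and ample. As a groupoid of germs, it is effective.

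The germs of prefix replacements form a principal subgroupoid, the tail equivalence relation. This subgroupoid contains all germs of $\Gamma$ at points other than $x$. So the orbits of $\G$ are the tail classes, and $\G$ is minimal. Moreover, the isotropy is trivial outside the class of $x$, and $\G_x^x$ is the group of germs of $\Gamma$ at $x$. Each nontrivial element of $\Gamma$ moves points arbitrarily near $x$, so $\G_x^x=\Gamma$.

\subsection*{The Steinberg algebras are simple}
Let $0\ne f\in A_k(\G)$. By (S2) we must show that its support has nonempty interior. After multiplying on both sides by indicators of compact open bisections, we may assume that $f(y)\ne0$ for a unit $y$ which either has trivial isotropy or equals $x$.

If a compact open bisection misses $\G_y^y$, then it contains no arrow with both source and range sufficiently near $y$. So if $y$ has trivial isotropy, $f$ is constant near $y$ and we are done.

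If $y=x$, the same observation shows that, for large $N$, the restriction of $f$ to the arrows with source and range in $1^NY$ is the finite sum
\[
\sum_{g\in\Gamma}f(g)\,1_{[g,\,1^NY]}.
\]
Here $[g,U]$ is the set of germs of $g$ at points of $U$. Choose a longest $w\in\Gamma$ with $f(w)\ne0$, and choose $n\ge N$ with $w_n=w$. By (P1), $f$ takes the constant value $f(w)$ on the nonempty open set $[w,u_{n,0}Y]$. Hence $A_k(\G)$ is simple.

In particular $J\cap A_\C(\G)=0$. For ample groupoids, $J\cap A_\C(\G)$ is dense in $J\cap\Cc(\G)$ \cite{GH}. So $J\cap\Cc(\G)=0$.

\subsection*{The C$^*$-algebra is not simple}
Identify $g\in\Gamma$ with the unitary $1_{[g,Y]}$, so that $h$ is a self-adjoint element of $C_r^*(\G)$. Let $y$ lie outside the class of $x$. Then $\G_y$ identifies with the tail class of $y$, which as a $\Gamma$-set is a disjoint union of path actions (fixed points being paths of length zero). By (P2), $\lambda_y(h)\ge0$.

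However, the vector $\xi=2\delta_e-\delta_a-\delta_b-\delta_c\in\ell^2\Gamma\subseteq\ell^2\G_x$ satisfies
\[
\langle\lambda_x(h)\xi,\xi\rangle=7-12<0 .
\]
So the negative part $h_-$ of $h$ is nonzero, while $\lambda_y(h_-)=0$ for a dense set of units $y$. Therefore $0\ne h_-\in J$, and $C_r^*(\G)$ is not simple. \qed

\end{document}
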